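# The Cost of a Second Dimension: Multi-Track Constrained Coding Has the Optimal Complexity Exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Constrained codes keep error-prone patterns off a storage medium. In one dimension, lexicographic indexing converts any finite set of forbidden patterns into codes whose complexity is polynomial in $1/\epsilon$, where $\epsilon$ is the gap to capacity. In two dimensions, the general method available is to treat a group of tracks as one track over a large alphabet, at a cost of $2^{O(1/\epsilon)}$. We show that this method is essentially optimal. For every $\delta>0$, we construct one nearest-neighbor constraint with a safe symbol for which no codes of complexity $2^{(1/\epsilon)^{1-\delta}}$ exist, unless exhaustive search can be beaten for all of nondeterministic exponential time. Polynomial complexity is already ruled out if $\mathrm{NEXP}\neq\mathrm{REXP}$. The bound covers fixed-rate and variable-rate encoders, and it has a counterpart for computing the capacity. The main difficulty is that the safe symbol erases the constraint locally, and codes near capacity use it at positive density. We overcome this by combining self-simulating tile sets, secret sharing, probabilistically checkable proofs, and a renormalization of the number of valid arrays.

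## I. Introduction

Shannon computed the capacity of a one-dimensional constrained channel in 1948 [1]. Two systematic ways of approaching it followed: enumerative coding [2] and state splitting [3]. Hareedy, Dabak, and Calderbank turned the first into a general recipe that leads from a finite set of forbidden patterns to a lexicographically-ordered constrained (LOCO) code [4]. These codes come within $\epsilon$ of capacity at length $O(1/\epsilon)$, using only additions and comparisons.

Two-dimensional magnetic recording calls for constraints on arrays. In [4], three adjacent tracks are merged into one track over an alphabet of size $8$. To approach the capacity of a constraint on the whole plane in this way, one must merge about $1/\epsilon$ tracks, and the alphabet becomes exponentially large. Bit stuffing [5], row-by-row coding [6], and tiling [7] give good codes for particular constraints. None of them is known to approach capacity at polynomial cost in general.

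Some restriction on the constraint is necessary, since two-dimensional capacities can be uncomputable [8]. The most favorable natural restriction is a *safe symbol*, which may be written next to any symbol. The no-writing symbol used for bridging in [4] plays this role. With a safe symbol, multi-track coding always works, and the only question is its cost. Under strong spatial mixing, the capacity can be approximated in time polynomial in $1/\epsilon$ [9], [10].

The closest lower bounds concern zero temperature. Watson and Cubitt [11] and Aharonov and Irani [12] showed that the ground-state energy density of a fixed two-dimensional Hamiltonian can be hard to approximate. Their hard instances sit in perfect hierarchical tilings. A safe symbol corresponds to positive temperature, where typical arrays contain a positive density of erasures. Miękisz and Taati obtained non-periodic order at positive temperature in four dimensions [13]. We know of no published superpolynomial lower bound for a fixed planar constraint with a safe symbol.

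In this paper, we prove a lower bound that matches the exponent of multi-track coding. Our construction borrows self-simulating tile sets from Durand, Romashchenko, and Shen [14], and multiscale fault analysis from Gács [15] and from Bricmont and Kupiainen [16]. Using short probabilistically checkable proofs (PCPs) against planar approximation schemes goes back to Marx [17]. The ingredient we add is secret sharing, used as in private circuits [18]. It prevents small erasures from favoring one large-scale structure over another.

Section II states the results and lists the steps of the proof. Section III constructs the constraint. Section IV counts its valid arrays scale by scale. Section V turns codes into algorithms, and Section VI concludes the paper.

## II. Main Result and Steps of the Proof

**Definition 1.** A *nearest-neighbor constraint* is a finite alphabet $\Sigma$ with a set of forbidden horizontal pairs and a set of forbidden vertical pairs. A symbol $z$ is *safe* if it occurs in no forbidden pair. We write $\mathcal N(n_1,n_2)$ for the number of valid $n_1\times n_2$ arrays. The *capacity* is $C=\lim_n n^{-2}\log \mathcal N(n,n)$.

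Here $\log$ has base $2$. Cutting arrays into pieces, and joining arrays with bridging lines of $z$, give

$$2^{Cn_1n_2}\le \mathcal N(n_1,n_2)\le 2^{C(n_1+1)(n_2+1)}. \tag{1}$$

**Definition 2.** Let $\tau$ be nondecreasing. A constraint has *codes of complexity $\tau$* if one randomized algorithm, given the integer $1/\epsilon$, outputs in time $\tau(1/\epsilon)$ a valid $n_1\times n_2$ array of entropy at least $(C-\epsilon)(n_1+1)(n_2+1)$. The dimensions depend only on $\epsilon$.

The extra row and column pay for bridging. An encoder fed with uniform bits is such an algorithm. We do not require a decoder, which only strengthens a lower bound. The following upper bound is well known.

**Theorem 1.** *Every nearest-neighbor constraint with a safe symbol has codes of complexity $2^{O(1/\epsilon)}$.*

*Proof.* Take $n_1=n_2=\lceil(2\log|\Sigma|+1)/\epsilon\rceil$, and regard columns as symbols. Lexicographic indexing [2], [4] encodes $\lfloor\log\mathcal N(n_1,n_1)\rfloor$ bits in time $2^{O(n_1)}$. By (1), this is at least $(C-\epsilon)(n_1+1)^2$ bits. ∎

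Our main result is an unconditional reduction.

**Theorem 2.** *Let $c\ge10$ be an integer and let $\mathcal L\in\mathrm{NTIME}(2^{cm})$, where $m$ is the input length. There is a nearest-neighbor constraint with a safe symbol such that:*

1. *If it has codes of complexity $\tau$, then $\mathcal L$ has a randomized algorithm with one-sided error whose time is polynomial in $2^m$ and $\tau(2^{(c+10)m})$.*
2. *If its capacity can be computed within $\epsilon$ in time $\tau(1/\epsilon)$, then the complement of $\mathcal L$ has an Arthur–Merlin protocol with such a time bound.*

To state the sharp consequence, we use an analog of the exponential time hypothesis at the exponential scale.

**Hypothesis H.** For every $\delta>0$ and all large $c$, some language in $\mathrm{NTIME}(2^{cm})$ has no bounded-error randomized algorithm with time $2^{2^{(1-\delta)cm}}$.

**Corollary 1.** *Among nearest-neighbor constraints with a safe symbol:*

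1. *Under Hypothesis H, for every $\delta>0$, some constraint has no codes of complexity $2^{(1/\epsilon)^{1-\delta}}$.*
2. *Some constraint has no codes of polynomial complexity unless $\mathrm{NEXP}=\mathrm{REXP}$. Its capacity cannot be computed in time polynomial in $1/\epsilon$ unless $\mathrm{coNEXP}\subseteq\mathrm{AMEXP}$.*

*Proof.* If $c\ge20/\delta$, then $(1-\delta)(c+10)<(1-\delta/2)c$. Apply Theorem 2 to a language given by Hypothesis H with $\delta/2$. For the second part, take a NEXP-complete language in $\mathrm{NTIME}(2^{10m})$. ∎

**Remark 1.** An assumption is unavoidable, at least for the capacity. If $\mathrm P=\mathrm{NP}$, approximate counting [19] and (1) give the capacity in time polynomial in $1/\epsilon$. We do not claim that Hypothesis H follows from the usual exponential time hypothesis.

**The proof of Theorem 2 has six steps:**

1. *Build tile sets that reward near-solutions of hard instances with extra entropy.*
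2. *Connect these tile sets through tile sets that compute on shared secrets.*
3. *Define a coarse description of an array at every scale.*
4. *Show that erasures cannot counterfeit the reward.*
5. *Renormalize the number of arrays that have a given coarse description.*
6. *Deduce that almost every valid array exhibits a near-solution.*

## III. Construction of the Constraint

A *tile* has four side colors and possibly an inner string. Adjacent tiles *match* if their facing colors agree. We construct tile sets $T_0,T_1,\dots$ such that $Q_j\times Q_j$ squares of $T_j$-tiles simulate $T_{j+1}$-tiles. Put $L_0=1$ and $L_{j+1}=Q_jL_j$.

The levels $j$ are grouped into rounds $\rho=0,1,\dots$, and round $\rho$ has the parameter $u=u_0c^\rho$. It consists of $R$ *circuit levels* with $Q_j=u^a$, followed by one *crossbar level* with $Q_j=2^u$. We fix $R$ with $(3/2)^R\ge2c$, and we choose $a$ in Step 2. The number $u_0$ is a sufficiently large multiple of $2000$. For the crossbar level $k$ of a round,

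$$\log L_{k+1}\le(1+2/c)u. \tag{2}$$

Every tile of $T_j$ has a *coordinate* $(p_1,p_2)\in\mathbb Z_{Q_j}^2$. The coordinates are written into the colors, so matching tiles have consecutive coordinates. A *block* is a matching $Q_j\times Q_j$ square of tiles whose lower left coordinate is $(0,0)$. Every level will have the following property.

**(B)** Blocks correspond bijectively to choices of a *label* $t\in T_{j+1}$, an *interior value* in a set $U_j$, and a *mask* in a set $V_j$ for each side. The string of colors along a side is an injective function of the mask and the color of $t$ on that side. The function is the same for opposite sides. We call this string a *code* of the color.

**Step 1) Crossbar Levels:** Put $\ell=\lfloor u/(c+2)\rfloor$. We pad every input of length at most $\ell$ injectively to length $\ell+1$, and we keep the name $\mathcal L$ for the padded language. A *clause* is a predicate on some Boolean variables.

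**Lemma 1.** *There are $\Delta=\mathrm{poly}(\ell)$ and $N$ with $2^{c\ell}\le N\le2^{c\ell}\mathrm{poly}(\ell)$ such that every $x\in\{0,1\}^{\ell+1}$ has a system of $N$ clauses on at most $N$ variables with these properties:*

- *Each clause has at most $\Delta$ variables, and each variable occurs in at most $\Delta$ clauses.*
- *The variables of a clause can be listed, and the clause evaluated, in time $\mathrm{poly}(\ell)$.*
- *If $x\in\mathcal L$, the system is satisfiable. Otherwise, every assignment violates at least $N/\Delta$ clauses.*

*Proof.* Ben-Sasson and Viola [20, Theorem 1.1] give a PCP verifier for nondeterministic time $T=O(2^{c\ell})$, constructible from $x$ in time $\mathrm{poly}(\ell)$. It uses $r$ random bits with $2^r\le T\,\mathrm{polylog}\,T$, and it makes $q=\mathrm{poly}(r)$ queries. It has perfect completeness and soundness error at most $1/2$. Each bit of each queried address is a constant, a random bit, or the negation of a random bit. By adding unused random bits, we assume $r\ge c\ell$.

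We reduce degrees in the manner of [21]. Introduce a variable $(\omega,i)$ for each random string $\omega$ and each $i\le q$. For an address $v$, the variables $(\omega,i)$ for which query $i$ equals $v$ form the *$i$-th cloud* of $v$. A nonempty cloud is a subcube. Use three types of clauses:

- the verifier's decision on $(\omega,1),\dots,(\omega,q)$;
- equality along each edge of each subcube;
- equality of the $p$-th elements, in lexicographic order, of two clouds of the same address, whenever both exist.

Index the clauses by $\omega$, $(\omega,i,\text{bit position})$, and $(\omega,i,i')$, with trivial clauses at unused indices. Only soundness needs an argument.

Suppose an assignment violates $\varphi$ clauses. Decode each address by majority over its largest cloud. A set containing at most half the vertices of a cube has at least as many boundary edges as vertices. Hence the largest clouds contain at most $\varphi$ wrong variables in total. Every other wrong variable is joined to its largest cloud either by a violated equality or through a wrong variable there. Thus at most $(q+1)\varphi$ variables are wrong. If $x\notin\mathcal L$, then $(q+2)\varphi\ge2^{r-1}$. ∎

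Take the disjoint union of these systems over all $x$. It has at most $Q_j=2^u$ variables and clauses, which we index by columns and rows. Put $\beta=2\Delta$. A crossbar tile at $(p_1,p_2)$ carries three fields:

- a label $t\in T_{j+1}$;
- a bit, which is $0$ if column $p_1$ has no variable;
- a register holding values for those variables of clause $p_2$ that lie in columns before $p_1$.

Inside a block, the colors force $t$ to be constant and the bit to be constant along each column. They pass the register eastward, appending the bit when variable $p_1$ occurs in clause $p_2$. On the sides of a block, a color shows only the coordinates and the corresponding color of $t$. If $p_1=Q_j-1$ and the completed register satisfies clause $p_2$, the tile also has an arbitrary inner string of $\beta$ bits.

Property (B) holds with $|V_j|=1$ and

$$|U_j|=Z:=\sum_{\alpha}2^{\beta\,\mathrm{sat}(\alpha)}\le2^{(\beta+1)Q_j},$$

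where $\mathrm{sat}(\alpha)$ counts the clauses satisfied by the assignment $\alpha$.

Call $\alpha$ *good for $x$* if it violates fewer than $N/\Delta$ clauses of $x$. The sum $Z$ is a product over the strings $x$. For $x\in\mathcal L$, the factor of $x$ is at least $2^{\beta N}$, while assignments that are not good contribute at most $2^N2^{\beta N-2N}$ to it. Hence

$$x\in\mathcal L\ \Longrightarrow\ \sum_{\alpha\text{ not good for }x}2^{\beta\,\mathrm{sat}(\alpha)}\le2^{-N}Z\quad\text{and}\quad2^{-N}Z\ge1. \tag{3}$$

**Step 2) Circuit Levels:** A *layout* assigns a cell type to each coordinate. The types are blank, a piece of wire, a crossing, an XOR gate, an AND gate, a constant, a free bit, and a test that the incoming bit is $1$. A tile is a coordinate with four side bits consistent with its type. In each type, the four bits are determined by at most two wires.

We use the theorem of Ben-Or, Goldwasser, and Wigderson [22]; a complete proof is in [23]. Five parties can evaluate any Boolean circuit on their inputs, gate by gate, with constant work per gate. The output is always correct. The distribution of the joint view of any two parties depends only on their own inputs and the output.

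Describe a prospective tile $t\in T_{j+1}$ by binary strings of a fixed padded length. Write each bit as the XOR of five *shares*. The shares of a color enter through the corresponding side of the block, at the same positions on opposite sides. Their first four components form the mask. The shares of the inner string are free bits.

Party $i$ holds the $i$-th shares. The layout draws the protocol that decides whether $t\in T_{j+1}$, with free bits as coins, and it tests that the answer is $1$. The interior value consists of the coins and the first four shares of the inner string. Finally, we stretch the drawing by a factor of $2000$, so that all nonblank cells lie on rows and columns spaced $2000$ apart. Property (B) follows.

The definition refers to itself, and we close the loop as in [14]. One program $\pi$ decides membership in all the sets $T_j$, and it receives its own text as an input. The circuit evaluated at level $j$ is the space-time diagram of a universal machine running $\pi$ on $(j+1,t)$ for $u^b$ steps. Its layout consists of a periodic array of constant-size modules, a first row of input modules and hardwired bits, and wires with boundedly many turns.

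The type at a given coordinate can therefore be computed in time $\mathrm{poly}(u)$. By Lemma 1, membership in a crossbar tile set also takes time $\mathrm{poly}(u)$. Once $u_0$ is large, these exponents do not depend on $a$, $b$, $R$, or $u_0$. We first choose $b$ so that $u^b$ exceeds all these running times, all description lengths, and $\Delta$. We then take $a=4b+R+4$, and the layout fits.

**Lemma 2.** *At a circuit level, fix matching labels on a $3\times3$ array of blocks. Choose all masks and interior values independently and uniformly, with one mask for each common side. The distribution of the tiles in a $1501\times1501$ window depends on the position of the window, but not on the labels.*

*Proof.* The window meets at most one nonblank row and one nonblank column. Its content is therefore determined by at most two wires of one block. These lie in the views of two parties. The inputs of two parties are uniform whatever the label, and the output is always $1$. ∎

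**The constraint.** Let $P$ be a sufficiently large integer, chosen last. The alphabet is

$$\Sigma=\{z\}\cup\bigl(T_0\times\{1,\dots,P\}\bigr).$$

We forbid two adjacent symbols other than $z$ whose tiles do not match. We call a cell containing $z$ *erased*. Every $T_j$ is nonempty, so repeated use of (B) gives arbitrarily large matching squares of $T_0$-tiles.

## IV. Renormalization

Fix a crossbar level $k$. We work on the torus $\mathbb Z_n^2$, where $n$ is a multiple of $L_{k+1}$ and $n\ge PL_{k+1}^6$. Distances use the maximum norm. The letter $K$ denotes a large absolute constant that may change between occurrences. When $j$ is fixed, we write $Q=Q_j$, $L=L_j$, and $L'=L_{j+1}$.

**Step 3) Coarse Descriptions:** A *level-$i$ tile* is an $L_i\times L_i$ square labeled by an element of $T_i$. Its *parent square* is the $L_{i+1}\times L_{i+1}$ square in which it occupies the position given by its coordinate.

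Consider a set of erased cells, together with a partition of the other cells into tiles of levels at most $j$. Let $B_i$ be the set of cells not covered by tiles of level at least $i$. The *components* of $B_i$ are its classes under links of length at most $20L_{i+1}$. A component is *light* if $i$ is a crossbar level and the component has fewer than $Q_iL_i^2/1000$ cells.

**Definition 3.** Such a partition is a *$j$-state* if it has two properties.

- **(S1)** Two adjacent tiles of the same level share a whole side and match. Otherwise, their levels are $i$ and $i+1$ for some $i$. The smaller is then one of $Q_i$ tiles that line a whole side of the larger and display a code of its color.
- **(S2)** For each $i<j$, tiles of level above $i$ are at distance more than $L_{i+1}$ from $B_i$. The parent square of each level-$i$ tile is within distance $L_{i+1}$ of $B_i$. Moreover, $B_i$ has no light component.

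Every valid array has a $0$-state. The *clusters* of a $j$-state are the classes of $B_j$ under links of length at most $50L_j$. The *size* of a cluster $\gamma$ is $\|\gamma\|=|\gamma|/L_j^2$. Its *content* consists of the erased cells and smaller tiles inside it. Given the level-$j$ tiles, Definition 3 restricts the contents of different clusters separately.

By (S2), for $j\ge1$, the set $B_j$ contains the $L_j$-neighborhood of $B_{j-1}$ and lies in its $2L_j$-neighborhood. Taking a maximal $2L_j$-separated subset of $B_{j-1}$ gives the following fact, which is trivial for $j=0$.

**(G)** A cluster $\gamma$ is covered by at most $\|\gamma\|$ balls of radius $4L_j$. A ball of radius $3L_j$ centered in $\gamma$ contains at least $L_j^2$ cells of $\gamma$.

Given a grid of $L_j\times L_j$ squares, the *footprint* $\Gamma$ of a set consists of the grid squares meeting it. For a union of clusters, $|\Gamma|$ lies between its total size and $K$ times its total size.

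Now take a $j$-state, and let $B^*$ be $B_j$ without its light components. An *intact row* of an $L'\times L'$ square $\Pi$ is a row of $Q$ level-$j$ tiles with parent square $\Pi$. Intact columns are defined likewise. We *promote* $\Pi$ if it has an intact row and is at distance more than $L'$ from $B^*$.

**Lemma 3.** *The promoted squares are disjoint, carry well-defined labels, and cover all cells at distance more than $2L'$ from $B^*$. Replacing them by level-$(j+1)$ tiles gives a $(j+1)$-state.*

*Proof.* First consider a level-$j$ tile whose parent square $\Pi$ is at distance more than $L'$ from $B_j$. By (S1), the tiles near $\Pi$ lie on one grid and have consecutive coordinates. Thus $\Pi$ is a block surrounded by matching tiles, and (B) gives its label and (S1) along its sides.

Next consider the ball of radius $10L'$ around a cell of a light component. It meets no other component. By (G), fewer than $L'/50$ rows of cells across this ball meet $B_j$, and the same holds for columns. Each remaining row or column of cells is covered by a line of matching tiles. These lines cross, so they lie on one grid and have consistent coordinates.

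Their parent squares cover the interior of the ball, and each has intact rows and intact columns. These cross and therefore carry one label. A line passing through two adjacent squares shows that their labels match. Any intact row in the ball crosses one of these lines, so no other square there is promoted.

The two cases cover all cells at distance more than $2L'$ from $B^*$. Light components disappear entirely inside promoted squares, and the new set $B_j$ is $B^*$. Property (S2) follows. ∎

This map commutes with translations and is computable in time $\mathrm{poly}(n)$. By iterating it, we assign a $j$-state to each valid array. Let $W_j(s)$ be the number of valid arrays whose $j$-state is $s$.

We need the preimages of a $(j+1)$-state $s'$. Let $\xi$ consist of an interior value for each level-$(j+1)$ tile and a mask for each side shared by two such tiles. The other masks are read from the adjacent level-$j$ tiles. By (B), each $\xi$ gives a preimage $s_\xi$, and these are exactly the preimages without light components. At a circuit level, there are no others.

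At a crossbar level, fix a grid of $L\times L$ squares. For a light component, let $G$ be the union of the promoted squares within distance $L'$ of its footprint. A *defect* $d$ is the component together with everything inside $G=G(d)$. The region $G$ is bordered by blocks, whose facing colors are determined by their labels. The preimages of $s'$ are thus the states $s_{\xi,\mathcal D}$, obtained from $s_\xi$ by writing in a family $\mathcal D$ of defects. Their components must be at distance more than $20L'$ from one another and from $B^*$.

**Step 4) Erasures in a Crossbar:** Let $j$ be a crossbar level, and fix a grid of $L\times L$ squares and a set $\Gamma$ of grid squares. Call a level-$j$ tile *special* if it is within distance $L$ of $\Gamma$. An intact row or column is *clean* if it has no special tile. For a parent square $\Pi$, let $\alpha(\Pi)$ be the assignment that takes the bits of the clean columns and is $0$ elsewhere.

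**Lemma 4.** *Let $\Gamma\neq\emptyset$. Let $G$ be the whole torus, or a region bordered by blocks that have fixed positions and labels and lie at distance more than $3L$ from $\Gamma$. The number of arrangements of level-$j$ tiles in $G$ that satisfy (S1) and leave uncovered a set with footprint $\Gamma$ is at most*

$$\bigl(|T_{j+1}|\,Z\bigr)^{|G|/L'^2}\lambda^{|\Gamma|},\qquad \ln\lambda\le u^a. \tag{4}$$

*If $x\in\mathcal L$ and we count only arrangements in which no $\alpha(\Pi)$ is good for $x$, then $Z$ may be replaced by $2^{-N}Z$.*

*Proof.* Each grid square contains the lower left corner of at most one tile. Hence there are at most $25|\Gamma|$ special tiles, and at most $(1+L^2|T_j|)^{25|\Gamma|}$ ways to list them. The list determines the uncovered set. Through (S1), it also determines the positions and coordinates of all other tiles.

A tile that is not special has all four neighbors. It is determined by its west and south neighbors, except for three kinds of choices:

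- the label, at coordinate $(0,0)$;
- the bit, in row $0$;
- the inner string, in column $Q-1$.

Group these choices by the parent square $\Pi$. Let $e$ be the number of special tiles with parent square $\Pi$. If a row of $\Pi$ contains a tile with parent square $\Pi$ but is not clean, then walking along it leads to one of these $e$ tiles. The same holds for columns. Thus the bits and inner strings of lines that are not clean have at most $2^{(\beta+1)e}$ values.

It remains to count the bits of clean columns and the inner strings of clean rows. If $e\ge Q$, they have at most $2^{(\beta+1)e}$ values. Suppose that $e<Q$ and that some line is clean. It crosses every perpendicular line, so at most $e$ of those are not clean. Repeating this argument shows that at most $e$ rows and at most $e$ columns are not clean.

All but $\Delta e$ clean rows then evaluate their clause on $\alpha(\Pi)$. The number of choices is therefore at most

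$$\sum_\alpha2^{\beta(\mathrm{sat}(\alpha)+\Delta e)}=Z\,2^{\beta\Delta e}.$$

Let $r$ be the number of clean rows. Since $r\ge Q-e$, we have $Z\le Z^{r/Q}2^{(\beta+1)e}$.

The label contributes $|T_{j+1}|$, and $r=Q$ when $e=0$. In every case, $\Pi$ therefore contributes at most

$$\bigl(|T_{j+1}|Z\bigr)^{r/Q}\bigl(|T_{j+1}|\,2^{\beta\Delta+2\beta+2}\bigr)^{e}.$$

Clean rows are disjoint, and each has area $L'^2/Q$. Multiplying over $\Pi$ gives (4). For the last assertion, restrict the sum over $\alpha$ and use (3). ∎

**Step 5) The Induction over Scales:** A *$j$-polyomino* $X$ is a connected set of squares from some grid of $L_j\times L_j$ squares, with any offset. We write $|X|$ for the number of its squares. A *potential* assigns to $X$ a number $\Phi(X,s)$ that depends only on the tiles and erased cells meeting $X$. Let $\|\Phi(X)\|$ be its largest absolute value over all states.

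Number the levels of a round by $i=0,\dots,R$. We use the parameters

$$A_j=2^{u(3/2)^i},\qquad (M_j,h_j)=\begin{cases}(u^{3a},\,u^a),&i=0,\\(u^{4a-i},\,0),&i\ge1.\end{cases}$$

Always $A_j\ge Q_j$. After a circuit level, $A_{j+1}=A_j^{3/2}$. After a crossbar level, $A_{j+1}\le A_j^{1/2}$.

**Theorem 3.** *For each $j\le k$, there are a number $f_j$, a function $F_j$, and a potential $\Phi_j$, the last two invariant under simultaneous translation of their arguments, such that every $j$-state satisfies*

$$\ln W_j(s)=f_jn^2+\sum_{\text{clusters }\gamma}F_j(\gamma,s)+\sum_X\Phi_j(X,s). \tag{5}$$

*They have these properties:*

- **(R1)** *$F_j(\gamma,s)$ depends only on the state within distance $20L_j$ of $\gamma$, and it is at least $-(\ln P+Kj)|\gamma|$.*
- **(R2)** *Given the level-$j$ tiles, the sum of $e^{F_j(\gamma,s)}$ over the contents of $\gamma$ is at most $e^{-M_j(\|\gamma\|+h_j)}$.*
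- **(R3)** *For each cell $y$, $\ \sum_{X\ni y}\|\Phi_j(X)\|A_j^{|X|}\le A_j^{-1000}$.*

We use the convergence theorem for cluster expansions [24], [25] in the following form. Let the polyominoes of one grid have real weights with $|\zeta(Y)|\le\bar\zeta(Y)$. Suppose that, for some $A'\ge1$ and every grid square $\square$,

$$\sum_{Y\ni\square}\bar\zeta(Y)(eA')^{|Y|}\le\eta\le1 .$$

Then the sum of $\prod\zeta(Y)$ over families of disjoint polyominoes equals $\exp\sum_Y\phi(Y)$. Here $\phi(Y)$ depends only on the weights of subsets of $Y$, and $|\phi(Y)|\le\bar\phi(Y)$. The function $\bar\phi$ depends only on $\bar\zeta$ and satisfies

$$\sum_{Y\ni\square}\bar\phi(Y)A'^{|Y|}\le\eta. \tag{6}$$

*Proof of Theorem 3.* For $j=0$, take $f_0=\ln P$, $F_0=-|\gamma|\ln P$, and $\Phi_0=0$. Property (R2) holds if $\ln P\ge M_0(1+h_0)$.

Assume the theorem at level $j$, and write $A=A_j$, $A'=A_{j+1}$, and $M=M_j$. Fix a $(j+1)$-state $s'$ with $n_t$ tiles of level $j+1$ and $n_e$ sides shared by two of them. Fix a grid of $L'\times L'$ squares and the $L\times L$ grid refining it.

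*(a) The sum over preimages.* Let $\mathbb E$ denote the uniform average over $\xi$. Put $\mu(X)=\mathbb E\,\Phi_j(X,s_\xi)$ at a circuit level, and $\mu(X)=0$ at a crossbar level. Define

$$\Psi(X)=\Phi_j(X,s_{\xi,\mathcal D})-\mu(X),\qquad w(d)=Z^{-|G(d)|/L'^2}\exp\sum_{\gamma\subset d}F_j(\gamma).$$

The power of $Z$ cancels the entries of $\xi$ that $d$ overwrites. By (R1), clusters in $B^*$ do not depend on $\xi$ or $\mathcal D$. Summing (5) over preimages gives

$$W_{j+1}(s')=|U_j|^{n_t}|V_j|^{n_e}\exp\Bigl(f_jn^2+\sum_{\gamma\subset B^*}F_j(\gamma)+\sum_X\mu(X)\Bigr)\,\Xi, \tag{7}$$

where

$$\Xi=\mathbb E\sum_{\mathcal D}\prod_{d\in\mathcal D}w(d)\prod_X\bigl(1+(e^{\Psi(X)}-1)\bigr).$$

*(b) Expansion of $\Xi$.* Expand the last product. Each term is a collection of *items*, namely defects and $j$-polyominoes. The *support* $\bar X$ of a polyomino consists of the $L'$-grid squares within distance $3L'$ of it. The support of a defect consists of those within distance $25L'$ of its component.

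Items with disjoint supports use disjoint entries of $\xi$, and they neither exclude nor affect one another. Split each collection into connected parts, according to intersecting supports. Then $\Xi$ is a sum over disjoint polyominoes $Y$ of $\prod\zeta(Y)$. Here $\zeta(Y)$ sums the connected collections whose supports have union $Y$. It depends only on the part of $s'$ that meets $Y$.

A walk around a spanning tree of $X$ has at most $2|X|$ steps. Cutting it into pieces of $Q$ steps shows that $|\bar X|\le100+200|X|/Q$. Hence

$$A^{2|\bar X|}\le A^{200+|X|/2}. \tag{8}$$

If $\bar X\ni\square$, then $X$ contains one of $64Q^2$ fixed cells. Also, $|e^{\Psi(X)}-1|\le3\|\Phi_j(X)\|$. With $\sigma=A^{-797}$, (R3) and (8) give

$$\sum_{X:\ \bar X\ni\square}3\|\Phi_j(X)\|A^{2|\bar X|}\le\sigma/2. \tag{9}$$

By Lemma 4 and (R2), the defects with footprint $\Gamma$ have total weight at most $e^{-M|\Gamma|/K}$. Here we use $|G(d)|\le K|\Gamma|L'^2$ and $M\ge u^{3a}$. Their supports have at most $K|\Gamma|$ squares. At most $(KQ)^{4p}$ footprints with $p$ squares can lead to a support containing $\square$. Since $\ln A=O(u)$, the analog of (9) holds for defects.

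We use an elementary bound. Suppose item weights $v\ge0$ satisfy $\sum v\,2^{|\text{support}|}\le1$, where the sum is over items whose support contains any given square. Then the connected collections covering a given square have total weight at most $1$. To see this by induction on the number of items, remove an item covering that square. The remaining connected parts cover distinct squares of its support, and each such square contributes a factor of at most $2$.

Apply this with each weight multiplied by $(eA')^{|\text{support}|}/\sigma$, which is allowed because $2eA'\le A^2$. All connected collections together contribute at most $\sigma$ to $\sum_{Y\ni\square}\bar\zeta(Y)(eA')^{|Y|}$. Those with at least two items contribute at most $\sigma^2$.

At a circuit level, there are no defects and $\mathbb E\Psi(X)=0$. Thus $|\mathbb E(e^{\Psi(X)}-1)|\le4\|\Phi_j(X)\|^2$, and single items also contribute at most $\sigma^2$. Consequently, $\ln\Xi=\sum_Y\phi(Y)$, where (6) holds with $\eta=2\sigma^2$ at a circuit level and $\eta=\sigma$ at a crossbar level.

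*(c) The new potential.* Call $X$ *small* if $|X|\le1500$, and *large* otherwise. Assign to $Y$ the term

$$\phi(Y)+\sum_{X\text{ large},\ \bar X=Y}\mu(X).$$

Average this representation over all $L'^2$ offsets of the grid. The result is a translation-invariant potential $\Phi_{j+1}$.

At a crossbar level, (R3) follows from $\sigma\le A'^{-1000}$. At a circuit level, (8) bounds the contribution of large polyominoes by $64Q^2A^{200-750-1000}$. Together with $2\sigma^2$, this is less than $A^{-1500}=A'^{-1000}$.

*(d) Clusters after a circuit level.* Anchor each small $X$ at the lower left cell of its lexicographically first square. Call a level-$(j+1)$ tile *far* if its distance from $B^*$ exceeds $6L'$. By Lemma 3, all sides of a far tile and of its eight neighbors are shared, so their masks are uniform.

By Lemma 2 and translation invariance, the sum of $\mu(X)$ over small $X$ anchored in a far tile is a constant $\theta$. It is the same for all far tiles in all states. *This is the only place where secret sharing is used.* By (R3), $|\theta|\le2Q^2A^{-1000}$. Put

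$$g=\ln\bigl(|U_j||V_j|^2\bigr)+\theta\in[0,Q^2],\qquad f_{j+1}=f_j+g/L'^2 .$$

We have $n_t=n^2/L'^2-\sum_{\gamma'}\|\gamma'\|$, where $\gamma'$ runs over the clusters of $s'$. Also, $n_e=2n_t-\tfrac12(\text{number of unshared sides})$. Thus (7) takes the form (5) if $F_{j+1}(\gamma')$ is the sum of the following terms:

- $F_j(\gamma)$ for each $\gamma\subset\gamma'$;
- $-g\|\gamma'\|$, and $-\tfrac12\ln|V_j|$ for each nearby unshared side;
- $-\theta$ for each nearby level-$(j+1)$ tile that is not far;
- $\mu(X)$ for each nearby small $X$ not anchored in a far tile.

"Nearby" means within distance $7L'$ of $\gamma'$, which assigns each term to one cluster. By (G), the last two kinds of terms total at most $\|\gamma'\|$ in absolute value. The second kind lies between $-KQ^2\|\gamma'\|$ and $0$. This proves (R1).

For (R2), choose a maximal set of cells of $B^*\cap\gamma'$ at mutual distances above $3L'$. It has at least $\|\gamma'\|/K$ cells. The old cluster through such a cell either stays within distance $L'$ of it, or has size at least $Q/K$ inside that ball, by (G). Hence

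$$\sum_{\gamma\subset\gamma'}\bigl(\|\gamma\|+h_j\bigr)\ge\frac{1+\min(h_j,Q)}{K}\,\|\gamma'\| .$$

There are at most $(1+L^2|T_j|)^{KQ^2\|\gamma'\|}\le\exp(u^{2a+2}\|\gamma'\|)$ arrangements of level-$j$ tiles in $\gamma'$. Summing over them and over the old contents gives (R2), because $h_{j+1}=0$ and

$$M\,\frac{1+\min(h_j,Q)}{K}-u^{2a+2}-1\ge M_{j+1}.$$

*(e) Clusters after a crossbar level.* Put

$$f_{j+1}=f_j+\frac{\ln Z}{L'^2},\qquad F_{j+1}(\gamma')=\sum_{\gamma\subset\gamma'}F_j(\gamma)-\|\gamma'\|\ln Z .$$

Then (5) follows from (7), and (R1) follows from $\ln Z\le Q^2$.

Let $\Gamma$ be the footprint of $B^*\cap\gamma'$. It contains the footprint of a component that is not light, and $\gamma'$ lies within distance $2L'$ of it. Therefore $|\Gamma|\ge(\|\gamma'\|+Q)/K$. Conversely, $\Gamma$ is a subset of a fixed set of $KQ^2\|\gamma'\|$ squares. So there are at most $(KQ^2)^p$ footprints with $p$ squares.

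Apply Lemma 4 with $G=\gamma'$. Its power of $Z$ cancels the last term of $F_{j+1}$. The sum in (R2) is thus at most

$$\sum_{p\ge(\|\gamma'\|+Q)/K}\bigl(KQ^2\,|T_{j+1}|^K\lambda\,e^{-M/K}\bigr)^p\le e^{-M(\|\gamma'\|+Q)/K}.$$

Finally, $M/K\ge(cu)^{3a}=M_{j+1}$ and $Q=2^u\ge(cu)^a=h_{j+1}$. This completes the induction. ∎

## V. From Codes to Algorithms

**Step 6) Reading the Answer:** Let $k$ be the crossbar level of a round with $\ell\ge|x|$. Put $L'=L_{k+1}$ and $\nu=n^2/L'^2$. Let $\mathcal A$ be the set of valid arrays on the torus.

Given an array, compute its $k$-state and the footprint $\Gamma$ of $B_k$ in the standard grid. We say that the array *reveals* $x$ if some $\alpha(\Pi)$ is good for $x$. This can be tested in time $\mathrm{poly}(n)$.

**Theorem 4.** *If $x\notin\mathcal L$, no array reveals $x$. If $x\in\mathcal L$, at most $2^{-\nu N/2}|\mathcal A|$ arrays fail to reveal $x$.*

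*Proof.* The first assertion is Lemma 1. Let $x\in\mathcal L$. Every $k$-polyomino contains one of $\nu Q_k^2$ fixed cells, so (R3) gives $|\sum_X\Phi_k(X,s)|\le\nu$.

Sum (5) over the states that do not reveal $x$, using (R2) and Lemma 4. If $\Gamma=\emptyset$, the count in Lemma 4 holds with an extra factor $L'^2$ for the position of the blocks. The number of arrays that fail to reveal $x$ is therefore at most

$$e^{f_kn^2+\nu}L'^2\bigl(|T_{k+1}|\,2^{-N}Z\bigr)^\nu\bigl(1+\lambda e^{-M_k/K}\bigr)^{\nu Q_k^2}\le e^{f_kn^2}Z^\nu\,2^{-\nu N}e^{Ku\nu}. \tag{10}$$

For a lower bound on $|\mathcal A|$, erase one row and one column, and fill the rest with matching tiles. The erased cross never belongs to a light component. In the resulting $k$-state, $B_k$ is one cluster within distance $3L_k$ of the cross. At least $\nu-10n/L'$ blocks are promoted.

Varying their interior values gives at least $Z^{\nu-10n/L'}$ states with the same cluster term. By (R1) and $n\ge PL'^6$, this term is at least $-\nu$. Also, $Z^{10n/L'}\le e^\nu$. Hence

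$$|\mathcal A|\ge e^{f_kn^2}Z^\nu e^{-3\nu}. \tag{11}$$

Divide (10) by (11), and use $N\ge2^{c\ell}$, which is far larger than $u$. ∎

*Proof of Theorem 2.* The values of $\ell$ in one construction grow by a factor of about $c$. To fill the gaps, run the construction with $u_0=u^*i$ for every integer $c^2\le i<c^3$, where $u^*$ is a large multiple of $2000$. Use the same $P$ throughout, and take the product of these finitely many constraints. The product is a nearest-neighbor constraint with the safe symbol $(z,\dots,z)$.

For every long input $x$ of length $m$, some factor has a round with

$$m\le\ell\le(1+c^{-2})m+O(1).$$

Define revealing through this factor. Theorem 4 then holds for the product. Short inputs are handled by a table.

Take $1/\epsilon=\lceil16L'^2/N\rceil$. By (2) and $N\ge2^{c\ell}$,

$$\log(1/\epsilon)\le2(1+2/c)(c+2)\ell-c\ell+O(1)\le(c+9)\ell+O(1)\le(c+10)m .$$

We also have $L'=2^{O(m)}$ and $\epsilon n^2\le\nu N/16$. By (1),

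$$2^{C(n-1)^2}\le|\mathcal A|\le2^{C(n+1)^2}. \tag{12}$$

*Part 1.* Let the code at gap $\epsilon$ produce $n_1\times n_2$ arrays, and put $n=P(n_1+1)(n_2+1)L'^6$. Fill the torus with independent codewords separated by bridging lines. Accept if the resulting array reveals $x$. The running time is as claimed, and no $x\notin\mathcal L$ is accepted.

Let $x\in\mathcal L$, and let $p$ be the probability of rejection. The entropy $H$ of the array satisfies, by Theorem 4 and (12),

$$(C-\epsilon)n^2\le H\le1+C(n+1)^2-p\,\nu N/2 .$$

Since $C(2n+1)+1\le\nu N/16$, we obtain $p\le1/4$.

*Part 2.* Put $n=PL'^6$, and compute $\hat C$ with $|\hat C-C|\le\epsilon$. Consider the set of arrays that do not reveal $x$. If $x\notin\mathcal L$, it has at least $2^{(\hat C-\epsilon)(n-1)^2}$ elements, by (12). If $x\in\mathcal L$, it has at most $2^{C(n+1)^2-\nu N/2}$ elements. The second number is smaller than the first by a factor of at least $2^{\nu N/4}$.

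Membership in this set is decidable in time $\mathrm{poly}(n)$. The set lower bound protocol of Goldwasser and Sipser [26] distinguishes, for such a set, size at least a given threshold from size at most half of it. It accepts in the first case and runs in time $\mathrm{poly}(n)$. This is the required protocol. ∎

**Remark 2.** The constraints above have very large alphabets, and the bounds concern uniform algorithms, including any time spent designing the code. They show that no general method can do substantially better than multi-track coding. They do not rule out efficient codes for a particular constraint, such as the no-isolated-bit constraint.

## VI. Conclusion

We determined, under Hypothesis H, the exponent of the cost of two-dimensional constrained coding with a safe symbol. Lexicographic indexing over groups of tracks reaches gap $\epsilon$ in time $2^{O(1/\epsilon)}$, and no general method reaches it in time $2^{(1/\epsilon)^{1-\delta}}$. The proof shows that a fixed local constraint can force almost all of its valid arrays to carry near-solutions of hard problems, despite a positive density of erasures. Faster two-dimensional codes must therefore use more than the ability to bridge, for example correlation decay or symmetry of the forbidden patterns.
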